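\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Short proofs of the lower bounds\\ in the problem of optimal camouflaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plakhov and Roshchina obtained three lower bounds for the index of visibility of
a mirror body of given volume lying in the unit ball: a linear bound, a
quadratic bound, and a bound expressed through optimal mass transfer. We derive
each of them in a few lines from the usual comparison of phase volumes. Two
follow from the triangle inequality on the sphere. The quadratic one follows
from the Cauchy--Schwarz inequality, and its constant improves in every
dimension; in the plane it grows from $0.358$ to $3\pi^2/32\approx0.925$.
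\end{abstract}

\section{Introduction}

\subsection{Preliminary notes}

A body covered with mirrors can be invisible from some directions, but never
from all of them: it always deflects some light \cite{invisibility}. The index
of visibility, introduced by Plakhov in \cite{camouflage}, measures the total
deflection, and the problem of camouflaging asks how small it can be for a body
of prescribed volume. If the size of the body is unrestricted, even the
positivity of the infimum is open; see the discussion in \cite{KPP}. For bodies
inside a fixed ball, the best estimates known to us are those of Plakhov and
Roshchina \cite{PR}.

The argument in \cite{PR} passes to a transport problem on $(S^{d-1})^4$,
describes the optimal quadruples of unit vectors, and finds the minimizers of a
two-parameter family of trigonometric functions. The quadratic bound then
requires a concave minorant of the resulting cost, the existence and
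$c$-monotonicity of optimal plans, and several further estimates. We show that
these steps can be omitted. Each bound is obtained by integrating an elementary
inequality that holds for every single ray, and no theorem on optimal transport
is used.

Sections~\ref{s:form} and~\ref{s:res} fix the notation and state the results.
The three bounds are proved in Sections~\ref{s:lin}, \ref{s:quad},
and~\ref{s:ot}. The Appendix, on which the proofs do not depend, checks that the
different descriptions of the transport cost given in \cite{PR} agree with the
one used here.

\subsection{Mathematical formulation}\label{s:form}

Let $B$ be the closed unit ball centered at the origin of $\R^d$, $d\ge2$. We
write $b_d$ for its volume and $s_{d-1}$ for the area of its boundary $S^{d-1}$,
and put
\[
\beta=\frac{b_d}{b_{d-1}},\qquad z_+=\max\{z,0\}.
\]
As in \cite{PR}, a \emph{body} is a compact finitely connected set with
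piecewise smooth boundary. Fix a body $D\subset B$ and consider the billiard
outside it. A particle entering $B$ at a point $n\in S^{d-1}$ with unit velocity
$-v$ travels a distance $l$ and leaves $B$ at a point $n^+$ with velocity $v^+$.
Thus $v+v^+$ is the change of its velocity. We regard $l$, $n^+$, $v^+$ as
functions of $(v,n)\in(S^{d-1})^2$ and integrate them against the probability
measure
\[
d\mu(v,n)=\frac{\langle v,n\rangle_+\,dv\,dn}{s_{d-1}b_{d-1}}.
\]

We use only the basic facts that belong to the setting of the problem
(see \cite{book} and \cite[Section~1.2]{PR}). The billiard flow is defined
almost everywhere and preserves the phase volume $dx\,dv$. The map
$(v,n)\mapsto(v^+,n^+)$ is defined $\mu$-almost everywhere and preserves $\mu$.

The normalized volume and the normalized \emph{index of visibility} of $D$ are
\begin{equation}\label{def}
[D]=\frac{|D|}{b_d},\qquad
\F(D)=\frac{d+1}{4}\int\frac12\,|v+v^+|^2\,d\mu .
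\end{equation}
Both equal $1$ when $D=B$.

\subsection{Results}\label{s:res}

Let $\varsigma$ be the probability measure on $[0,\pi/2]$ with
$\varsigma([0,t])=\sin^{d-1}t$, and let $\Gamma$ be the set of measures on
$[0,\pi/2]^2$ whose two marginals equal $\varsigma$. Put
\begin{equation}\label{md}
m_d=\frac{d+1}{4}\,\inf_{\chi\in\Gamma}
\int\big(1+\cos(\varphi+\psi)\big)\,d\chi(\varphi,\psi).
\end{equation}
Plakhov \cite{UMN} showed that the infimum of the index over bodies $D\subset B$
of a given volume tends to $m_d$ as $[D]\to1$; numerically, $m_2\approx0.988$
and $m_3\approx0.969$. For small volumes he obtained a lower bound of order
$[D]^3$ in \cite{camouflage}. These results were strengthened by Theorems 3, 4,
and 5 of \cite{PR} (we use the numbering of the arXiv version), all of which are
proved below.

\begin{theorem}[Theorem 3 in \cite{PR}]\label{t:lin}
Every body $D\subset B$ satisfies
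\[
\F(D)\ge m_d-\frac{d+1}{4}\,\beta\,\big(1-[D]\big).
\]
\end{theorem}

\begin{theorem}\label{t:quad}
Every body $D\subset B$ satisfies
\[
\F(D)\ge\frac{d+1}{8}\,\beta^2\,[D]^2 .
\]
The coefficient equals $3\pi^2/32$ for $d=2$ and $8/9$ for $d=3$.
\end{theorem}

\begin{remark}\label{r:compare}
Theorem~\ref{t:quad} contains both parts of Theorem 4 in \cite{PR}. In our
notation they read
\begin{align*}
\text{\rm(a)}\quad&\F(D)\ge\frac{1}{2A}\cdot\frac{d+1}{8}\,\beta^2[D]^2,\\
\text{\rm(b)}\quad&\F(D)\ge\frac{d}{2(d-1)}\cdot\frac{d+1}{8}\,\beta^2[D]^2\,
(1+o(1))\quad\text{as }[D]\to0,
\end{align*}
where
\[
A=\beta\Big(1-\frac1{\sqrt2}\Big)+\sqrt2\,\frac{d-1}{d}
+\frac\pi2\Big(\frac\pi4-\frac1{\sqrt2}\Big).
\]
For $d\ge2$ we have $2A>\sqrt2$ and $d\le2(d-1)$, so both follow.
\end{remark}

Theorem 5 of \cite{PR} needs a little more notation. It is stated and proved in
Section~\ref{s:ot} as Theorem~\ref{t:ot}.

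Several ingredients come from earlier work. Our starting point, inequality
\eqref{chord}, is the one used in \cite{invisibility,camouflage,PR}. The angles
$\varphi,\psi$ and the function $\varkappa_\Lambda$ below are taken from
\cite{PR}, and our use of the spherical triangle inequality replaces the broken
line argument in Lemma~1 there. Projecting the chord of a trajectory on the
direction of motion is the idea applied in \cite{invisibility} to undeflected
rays. In \cite{camouflage} it was combined with auxiliary rotations and
Chebyshev's inequality. Section~\ref{s:quad} applies it directly to all rays.

\section{Proof of Theorem \ref{t:lin}}\label{s:lin}

\subsection{Averages over the incident rays}

For completeness we first derive two known formulae. Let $\varphi=\angle(v,n)$
and $\psi=\angle(v^+,n^+)$ be the angles of entrance and exit. For fixed $n$,
the orthogonal projection $v\mapsto w$ onto $n^\perp$ carries
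$\langle v,n\rangle_+\,dv$ to Lebesgue measure on the unit $(d-1)$-dimensional
ball, and $|w|=\sin\varphi$. Hence $\varphi$ has distribution $\varsigma$. So
does $\psi$, because $\mu$ is preserved. Thus \emph{the joint distribution of
$(\varphi,\psi)$ belongs to $\Gamma$}, and
\begin{equation}\label{cos}
\int(\cos\varphi+\cos\psi)\,d\mu
=\frac1{b_{d-1}}\int_{|w|\le1}2\sqrt{1-|w|^2}\,dw=\beta .
\end{equation}

Next, assign to each triple $(v,n,t)$ with $0<t<l(v,n)$ the position and
velocity of the particle at time $t$ after entrance. This map into
$(B\setminus D)\times S^{d-1}$ is defined almost everywhere. It is injective,
since the triple is recovered by running the motion backwards. By invariance of
the phase volume, the volume element in these coordinates is
$\langle v,n\rangle\,dv\,dn\,dt$. Therefore
$s_{d-1}b_{d-1}\int l\,d\mu\le s_{d-1}(b_d-|D|)$, which is the
Santal\'o--Stoyanov inequality \cite{stoyanov}. As $l\ge|n-n^+|$, we get
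\begin{equation}\label{chord}
\int|n-n^+|\,d\mu\le\beta\,\big(1-[D]\big).
\end{equation}

\subsection{Estimating a single ray and finishing the proof}

Put
\[
\theta=\varphi+\psi,\qquad \alpha=\angle(v,v^+),\qquad
\eta=\tfrac12(\alpha-\theta)_+ .
\]
Then $\theta+2\eta=\max\{\alpha,\theta\}$ lies in $[\alpha,\pi]$. The triangle
inequality on the sphere gives $\alpha\le\varphi+\angle(n,n^+)+\psi$, so
$\angle(n,n^+)\ge2\eta$. Consequently
\begin{equation}\label{ray}
\tfrac12|v+v^+|^2=1+\cos\alpha\ge1+\cos(\theta+2\eta),
\qquad |n-n^+|\ge2\sin\eta .
\end{equation}
Add these two inequalities. Since
\begin{equation}\label{trig}
\cos\theta-\cos(\theta+2\eta)=2\sin\eta\,\sin(\theta+\eta)\le2\sin\eta,
\end{equation}
the result is
\[
\tfrac12|v+v^+|^2+|n-n^+|\ge1+\cos(\varphi+\psi).
\]
Multiply by $(d+1)/4$ and integrate. By \eqref{def}, \eqref{chord}, and
\eqref{md},
\[
\F(D)+\frac{d+1}{4}\,\beta\,\big(1-[D]\big)\ge m_d ,
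\]
which is Theorem~\ref{t:lin}. \qed

\section{Proof of Theorem \ref{t:quad}}\label{s:quad}

The chord $n^+-n$ is at least as long as its projection on the exit direction:
\[
|n^+-n|\ge\langle n^+-n,\,v^+\rangle
=\cos\varphi+\cos\psi-\langle n,\,v+v^+\rangle .
\]
Integrating and using \eqref{cos} and \eqref{chord}, we obtain
\begin{equation}\label{vol}
\beta\,[D]\le\int\langle n,\,v+v^+\rangle\,d\mu .
\end{equation}
Since $|n|=1$, the Cauchy--Schwarz inequality gives
\[
\beta^2[D]^2\le\int|v+v^+|^2\,d\mu=\frac{8}{d+1}\,\F(D),
\]
which is Theorem~\ref{t:quad}. \qed

\begin{remark}
For small volumes \eqref{vol} gives more. Let $u=v+v^+$ and
$t=(\int|u|^2d\mu)^{1/2}$. We have $\langle v,u\rangle=\frac12|u|^2$ and
$|n-v\cos\varphi|=\sin\varphi$, so
$\langle n,u\rangle\le\frac12|u|^2+|u|\sin\varphi$. Hence
$\beta[D]\le\frac12t^2+\rho t$, where
$\rho=(\int\sin^2\varphi\,d\mu)^{1/2}=\sqrt{(d-1)/(d+1)}$. Solving for $t$ yields
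\[
\F(D)\ge\frac{d+1}{8}\Big(\sqrt{\rho^2+2\beta[D]}-\rho\Big)^2
=\frac{(d+1)^2}{8(d-1)}\,\beta^2[D]^2(1+o(1))\quad\text{as }[D]\to0 .
\]
The last coefficient is $2(d+1)/d$ times the one in
Remark~\ref{r:compare}\,{\rm(b)}.
\end{remark}

\section{The mass transfer bound}\label{s:ot}

For $\lambda>0$ define $\Lambda$ by $\lambda=\frac{d+1}{4}\beta\Lambda$.
Following \cite{PR}, put
\begin{gather}
\varkappa_\Lambda(\theta)=\min_{0\le\eta\le(\pi-\theta)/2}
\big(\cos(\theta+2\eta)+2\Lambda\sin\eta\big),\qquad0\le\theta\le\pi,
\label{kappa}\\
\I(\lambda)=\frac{d+1}{4}\,\inf_{\chi\in\Gamma}
\int\big(1+\varkappa_\Lambda(\varphi+\psi)\big)\,d\chi(\varphi,\psi)-\lambda .
\notag
\end{gather}

\begin{theorem}[Theorem 5 in \cite{PR}]\label{t:ot}
Every body $D\subset B$ satisfies
\[
\F(D)\ge\sup_{\lambda>0}\big(\lambda[D]+\I(\lambda)\big).
\]
\end{theorem}

\begin{proof}
The number $\eta$ in \eqref{ray} is admissible in \eqref{kappa}, so
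\begin{equation}\label{rayL}
\tfrac12|v+v^+|^2+\Lambda|n-n^+|\ge1+\varkappa_\Lambda(\varphi+\psi).
\end{equation}
Multiply by $(d+1)/4$ and integrate. Using \eqref{chord} and the fact that the
distribution of $(\varphi,\psi)$ lies in $\Gamma$, we get
$\F(D)+\lambda(1-[D])\ge\I(\lambda)+\lambda$ for every $\lambda>0$.
\end{proof}

\section*{Appendix}

Besides \eqref{kappa}, the paper \cite{PR} has two other descriptions of the
cost $1+\varkappa_\Lambda$. We verify both, so that Theorem~\ref{t:ot} may be
read with any of the three.

(a) The first is the infimum of the left hand side of \eqref{rayL} over all unit
vectors with $\angle(v,n)=\varphi$ and $\angle(v^+,n^+)=\psi$. The proof of
\eqref{rayL} applies to every such quadruple. Equality holds when $v,n,n^+,v^+$
lie in a plane and have polar angles
$0,\ \varphi,\ \varphi+2\eta,\ \varphi+2\eta+\psi$, where $\eta$ is a minimizer
in \eqref{kappa}.

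(b) The second specifies a minimizer in \eqref{kappa} for $0<\theta<\pi$. Let
$f(\eta)$ be the function being minimized. By \eqref{trig},
\[
f(\eta)-f(0)=2\sin\eta\,\big(\Lambda-\sin(\theta+\eta)\big)
\ge2(\Lambda-1)\sin\eta .
\]
Thus $\eta=0$ is a minimizer if $\Lambda\ge1$. Suppose $\Lambda<1$ and put
$\eta_0=(\pi/2-\theta)_+$. The last inequality is an equality at $\eta_0$ and
its right hand side decreases, so $f\ge f(\eta_0)$ on $[0,\eta_0]$. On the
remaining interval $J=[\eta_0,(\pi-\theta)/2]$ we have
$\pi/2\le\theta+\eta<\pi$ and $f'(\eta)=2(\Lambda-h(\eta))\cos\eta$, where
\[
h(\eta)=\frac{\sin(\theta+2\eta)}{\cos\eta}
=\sin(\theta+\eta)-|\cos(\theta+\eta)|\tan\eta .
\]
The second expression shows that $h$ strictly decreases on $J$, and its end
values are $\sin\max\{\theta,\pi/2\}$ and $0$. Hence for
$\theta<\pi-\arcsin\Lambda$ the minimum is attained at the unique root of
$h(\eta)=\Lambda$ in $J$, and otherwise at $\eta_0=0$. This is the description
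used for the computations in \cite{PR}.

\end{document}
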